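# Every finite complex is a stable summand of a compact homogeneous space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite CW complex is, after suspension, a stable wedge summand of a simply connected compact homogeneous space. We also prove that the Hodgkin spectral sequence, which computes $K^*(G/H)$ from representation rings, can contain the Atiyah–Hirzebruch spectral sequence of any finite complex. For quotients of $SU(n)$ by tori, nonzero differentials of every odd length $r\ge3$ occur. This disproves the general collapse statement that has been quoted since the 1970s.

## 1. Introduction

Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup. A classical programme, recently taken up by Jones, Rumynin and Thomas [JRT], is to read off the topology of $G/H$ from the algebra of the inclusion $H\subset G$.

### Previous results

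In real cohomology, Cartan proved that $H^*(G/H)\cong\operatorname{Tor}_{H^*(BG)}(H^*(BH),\mathbb R)$. Gugenheim–May, Munkholm and others extended this additively to other coefficients, under polynomiality hypotheses. Franz [F] obtained the ring structure when 2 is invertible. See [C2] for a survey.

In complex K-theory, if $\pi_1G$ is torsion-free, there is Hodgkin's multiplicative spectral sequence [Hod, McL]
$$E^2=\operatorname{Tor}^{R(G)}_*(R(H),\mathbb Z)\ \Longrightarrow\ K^*(G/H).\tag{1}$$
The ring $K^*(G/H)$ was determined by Hodgkin for $H=1$, by Pittie [P] for $H$ of maximal rank, and by Minami [Min] for symmetric spaces of simply connected groups. The strongest general statement in the literature is that (1) *always collapses*. It goes back to Snaith [S] and [Min, Theorem 2.1]; I quote it in the form given in [C1] and [JRT, §1.3].

Much less is known about which stable homotopy types occur in homogeneous spaces. Mitchell [Mit] found particular complexes of each chromatic type as summands of quotients of compact Lie groups by finite subgroups. Arbitrary finite complexes occur as stable summands of moment-angle manifolds [BM, BBCG], but that construction does not produce homogeneous spaces.

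### New results

**Theorem A.** *For every finite CW complex $X$ there are integers $n_1,n_2,d$ and a torus*
$$T\subset G=SU(2)^{n_1}\times SU(6)^{n_2}$$
*such that $\Sigma^\infty\Sigma^dX$ is a wedge summand of $\Sigma^\infty(G/T)$. If $X$ is a simplicial complex with $e$ simplices, one can take $\dim G/T\le ce^2$ for a universal constant $c$.*

No primes are inverted. These manifolds are simply connected, stably parallelizable, rationally elliptic and nonnegatively curved. So none of these properties restricts the stable summands of a manifold, up to suspension. Every stable phenomenon of finite complexes, in every cohomology theory, occurs in a homogeneous space.

We abbreviate "Atiyah–Hirzebruch spectral sequence" to AHSS.

**Theorem B.** *For every finite complex $X$ there are a product $G$ of special unitary groups, a torus $T\subset G$ and a finite complex $Y$ with the following property. From $E^2$ on, the spectral sequence (1) for $G/T$ is the reduced K-homology AHSS of $\Sigma X\vee Y$.*

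Collapse also fails for simple simply connected groups, which are the setting of [JRT].

**Theorem C.** *For every odd $r\ge3$ there are an integer $n$ and a torus $T\subset SU(n)$ such that $d^r\neq0$ in (1). Moreover, $K^*(SU(n)/T)$ and $\operatorname{Tor}_*^{R(SU(n))}(R(T),\mathbb Z)$ are not isomorphic as abelian groups.*

Differentials of even length vanish by parity, so all possible lengths occur.

I do not locate the faulty step in the original collapse argument. Since Theorems B and C contradict a published statement, §7 gives a second disproof that uses only the multiplicativity of (1). Calculations in which Tor is generated in degrees at most 2 are unaffected; these include all those in [JRT]. I do not know whether Theorem A holds with $G$ simple.

### The method

As in Hochster's formula [Hoc], we encode a simplicial complex by monomials, here in the coordinates of a product of 2-spheres. Passing to a principal bundle imposes relations on these coordinates. Theorem A needs the relations to hold in stable cohomotopy, which characteristic classes do not give directly.

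We use auxiliary variables to reduce all monomials to copies of one quadratic relation. The nilpotence theorem then makes products of $k$ monomials stably null, with $k$ *independent of their degrees*. This uniformity lets us take $k$ copies of each vertex without circularity.

## 2. Bundles that kill the top class

For a finite complex $W$, put $\pi^j(W)=[\Sigma^\infty W_+,S^j]$. A map $x:W\to S^2$ defines classes in $\pi^2(W)$, $MU^2(W)$ and $H^2(W;\mathbb Z)$, all written $x$. It also defines a line bundle $L_x$ with $c_1(L_x)=x$. The base point of $S^2$ is $*$.

For a finite set $A$, put $B(A)=(S^2)^A$. Let
$$\kappa_A:B(A)\to S(A)=\bigwedge_{a\in A}S^2$$
be the collapse map. Its stable class is the product of all the coordinates.

We use the smash-product form of the nilpotence theorem [DHS, Theorem 1(ii)]: *if $f$ is a map from a finite spectrum and $MU\wedge f$ is null, then some smash power of $f$ is null.*

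### 2.1. One quadratic relation

For maps $x,y,s,u:W\to S^2$, define the $SU(6)$-bundle $E(x,y,s,u)=E'\oplus E''$ by
$$E'=L_x\oplus L_y^{-1}\oplus L_x^{-1}L_y,\qquad E''=L_s\oplus L_u\oplus L_s^{-1}L_u^{-1}.$$
The four cohomology classes square to zero, so $c_2(E')=xy$ and $c_2(E'')=-su$. Hence
$$c_2(E)=xy-su.\tag{2}$$
Let $F\to(S^2)^4$ be the principal $SU(6)$-bundle of $E$ in the universal case. Put $\omega=xy-su\in\pi^4(F)$.

**Lemma 1.** *There is an integer $k\ge1$ such that $\phi_1^*\omega\cdots\phi_k^*\omega=0$ for every finite complex $W$ and all maps $\phi_1,\dots,\phi_k:W\to F$.*

*Proof.* An $SU(3)$-bundle on $S^2\times S^2$ is trivial on $S^2\vee S^2$, so it is pulled back from $S^4$. For degree reasons, the Conner–Floyd Chern classes $(c_1,c_2,c_3)$ of $E'$ and $E''$ are therefore
$$(\lambda xy,\ xy,\ 0)\quad\text{and}\quad(\lambda' su,\ -su,\ 0)$$
for some $\lambda,\lambda'\in MU^{-2}$. So in $MU$-cohomology
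$$c_2(E)=xy-su+\lambda\lambda'xysu,\qquad c_4(E)=-xysu.$$
Both classes vanish on $F$, where $E$ is trivial. Thus $\omega$ maps to zero in $MU^4(F)$. By the nilpotence theorem, some external power $\omega^{\times k}\in\pi^{4k}(F^k)$ is zero. Pull it back along $(\phi_1,\dots,\phi_k)$. ∎

This integer $k$ is fixed from now on.

### 2.2. Monomials of any degree

For $m\ge2$, let $B_m$ be the product of 2-spheres with *main* coordinates $x_1,\dots,x_m$ and *auxiliary* coordinates $s_l,u_l$ for $2\le l\le m-1$. Put $s_1=x_1$, and let $s_m=u_m=*$ be constant.

Let $P_m\to B_m$ be the fibre product of the principal $SU(6)$-bundles of
$$E(s_{l-1},x_l,s_l,u_l),\qquad 2\le l\le m.$$
The main coordinates give a bundle projection $P_m\to(S^2)^m$.

**Lemma 2.** *For all $m_1,\dots,m_k\geq 2$, the product of all the main coordinates is zero in $\pi^*(P_{m_1}\times\dots\times P_{m_k})$.*

*Proof.* In $\pi^*(P_m)$ we have the telescoping identity
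$$x_1\cdots x_m=\sum_{l=2}^m u_2\cdots u_{l-1}\,(s_{l-1}x_l-s_lu_l)\,x_{l+1}\cdots x_m.$$
Each bracket is the pullback of $\omega$ along a map $P_m\to F$. Multiply $k$ such identities and apply Lemma 1 to each term. ∎

The next lemma is a substitute for a section of $P_m\to(S^2)^m$ over the complement of a point. Manifolds may be disconnected, and degree is computed with the total fundamental class.

**Lemma 3.** *There are a closed, oriented, stably parallelizable $2m$-manifold $N_m$, a closed subset $Z_m\subset N_m$, and a map $g:N_m\to B_m$ with main part $h:N_m\to(S^2)^m$, such that:*

1. *$h$ has degree one;*
2. *$h|_{Z_m}$ is null-homotopic;*
3. *$g$ lifts to $P_m$ over $N_m\setminus Z_m$.*

*Given a nonempty open set $O\subset(S^2)^m$, we may also arrange that $g$ is smooth and $h(Z_m)\subset O$.*

*Proof.* Conditions 1–3 depend only on the homotopy class of $g$. So the last assertion follows from condition 2, Borsuk's homotopy extension theorem and smooth approximation.

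We use induction on $m$. For $m=2$, take $N_2=S^2\times S^2$, $g=\mathrm{id}$, and $Z_2$ a point. The complement of $Z_2$ is homotopy equivalent to $S^2\vee S^2$, so every $SU(6)$-bundle on it is trivial.

For $m>2$, let $(N',Z',g')$ be the data for $m-1$. Rename its main coordinates $s_2,x_3,\dots,x_m$ and its auxiliary coordinates $s_3,u_3,\dots,s_{m-1},u_{m-1}$.

The manifold $U=(S^2\times S^2)\#(S^2\times S^2)$ is stably parallelizable. Take a smooth pinch map, of degree one onto each summand,
$$(x_1,x_2,s,u_2):U\to(S^2\times S^2)\vee(S^2\times S^2)\subset(S^2)^4.$$
It has two properties.

- Wherever $s\ne*$, we have $x_1=x_2=*$.
- The bundle $E(x_1,x_2,s,u_2)$ is trivial on $U$. Indeed, $c_2$ classifies $SU(6)$-bundles on a 4-complex, and it vanishes by (2).

Arrange that $g'$ is smooth and $*\notin s_2(Z')$. After composing $s_2$ with a small generic rotation, the maps $s$ and $s_2$ are transverse. Put
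$$N_m=\{(b,n)\in U\times N':s(b)=s_2(n)\},\qquad Z_m=N_m\cap(U\times Z').$$
The named coordinates define $g:N_m\to B_m$. The normal bundle of $N_m$ is pulled back from $TS^2$, so $N_m$ is stably parallelizable.

Orient $N_m$ so that its Poincaré dual is $s+s_2$. Then
$$\int_{N_m}x_1\cdots x_m=\int_{U\times N'}(s+s_2)x_1\cdots x_m=\int_Ux_1x_2\cdot\int_{N'}s_2x_3\cdots x_m=1.$$
This is condition 1.

On $Z_m$ we have $s\neq*$, so $x_1$ and $x_2$ are constant there. The map $(x_3,\dots,x_m)$ is null-homotopic on $Z_m$ by induction. This is condition 2.

The bundle with $l=2$ is trivial on all of $N_m$. The others are trivial off $Z_m$ by induction. This is condition 3. ∎

## 3. A splitting criterion

Let $\Delta$ be a finite simplicial complex with nonempty vertex set $V$. We count $\emptyset$ as a face. Put
$$C=\{\xi\in[0,1]^V:\operatorname{supp}\xi\in\Delta\}\big/\{\xi:\xi_v=1\text{ for some }v\}.$$
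This is the cone on $\Delta$ modulo its base, so $C\simeq\Sigma\Delta$.

For a face $I$, let $C_I\subset C$ be the image of $[0,1]^I$ together with the base point. Then $C_\emptyset=S^0$, the other $C_I$ are contractible, and $C_I\cap C_J=C_{I\cap J}$.

Let $A$ be a finite set with subsets $A_v$ for $v\in V$. Assume that $A_v\cap A_w=\emptyset$ whenever $\{v,w\}$ is an edge of $\Delta$. Let $\pi_v:P^v\to B(A_v)$ be smooth fibre bundles of closed manifolds. Form their fibre product over $B(A)$:
$$M=\Big\{(x,(p_v))\in B(A)\times\prod_vP^v:\ \pi_v(p_v)=x|_{A_v}\text{ for all }v\Big\}.$$
Write $D$ for Spanier–Whitehead duality.

**Proposition 4.** *Assume:*

*(a) Each class $\kappa_{A_v}\pi_v\in\pi^{2|A_v|}(P^v)$ is zero.*

*(b) There are a closed, oriented, stably parallelizable manifold $N$, a degree-one map $f:N\to B(A)$, closed sets $Z^v\subset N$, and lifts $\sigma_v:N\setminus Z^v\to P^v$ of the $A_v$-component of $f$.*

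*(c) For each $n\in N$, the set $\{v:n\in Z^v\}$ is a face of $\Delta$.*

*Then $\Sigma^\infty C$ is a retract of $\Sigma^{2|A|}D(M_+)$.*

*Proof.* **Step 1: a map from $C$.** By (a), for large $\ell$ there are based homotopies
$$H_v(t):S^\ell\wedge P^v_+\to S^\ell\wedge S(A_v),\qquad 0\le t\le1,$$
equal to $1\wedge\kappa_{A_v}\pi_v$ for $t\le\frac12$ and constant at $t=1$.

Put $\mathbb S=\bigwedge_{v\in V}S^\ell$, with coordinates $z=(z_v)$. Define $\mu:C\wedge\mathbb S\wedge M_+\to\mathbb S\wedge S(A)$ by
$$\mu(\xi,z,x,(p_v))=\bigwedge_{v\in I}H_v(\xi_v)(z_v,p_v)\ \wedge\bigwedge_{v\notin I}z_v\ \wedge\bigwedge_{a\notin\bigcup_{v\in I}A_v}x_a .$$
Here $I$ is any face containing $\{v:\xi_v>\frac12\}$, and the sphere factors are arranged by their labels in $V$ and $A$.

The formula makes sense because the sets $A_v$ with $v\in I$ are disjoint. It is independent of $I$, and so it is continuous. Note that it involves $p_v$ only when $\xi_v>\frac12$. Its stable adjoint is a map
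$$\mu^\sharp:\Sigma^\infty C\to\Sigma^{2|A|}D(M_+).$$

**Step 2: a map to $C$.** By compactness, (c) also holds for small neighbourhoods of the $Z^v$. Choose functions $\tau_v:N\to[0,1]$ supported in these neighbourhoods and equal to 1 near $Z^v$. They define a map $\tau:N\to C$.

Off $\bigcup_vZ^v$ we have the map $\sigma=(f,(\sigma_v))$ to $M$. Define
$$\nu:N_+\to C\wedge M_+,\qquad\nu(n)=\tau(n)\wedge\sigma(n),$$
with value the base point on $\bigcup_vZ^v$.

Let $[N]:S^{2|A|}\to\Sigma^\infty N_+$ be the Pontryagin–Thom class of a stable framing compatible with the orientation. The map $\nu\circ[N]$ is dual to a map
$$\nu^\flat:\Sigma^{2|A|}D(M_+)\to\Sigma^\infty C.$$

**Step 3: the composite is an equivalence.** Up to suspension and sign, $\nu^\flat\mu^\sharp$ is obtained by precomposing the following map with $[N]$:
$$\theta:C\wedge\mathbb S\wedge N_+\to C\wedge\mathbb S\wedge S(A),\qquad\theta(\xi,z,n)=\tau(n)\wedge\mu(\xi,z,\sigma(n)).$$

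Put $\lambda_t(r)=\min(1,\,1-t+3r)$ and deform $\theta$ by
$$\theta_t(\xi,z,n)=\big(\lambda_t(\xi_v)\tau_v(n)\big)_{v\in V}\wedge\mu(\xi,z,\sigma(n)).$$
By the observation in Step 1, this formula is defined and continuous on the open set where, for every $v$, either $\xi_v<\frac12$ or $n\notin Z^v$. On the open set where, for some $v$, both $\xi_v>\frac13$ and $\tau_v=1$ near $n$, we let $\theta_t$ be the base point. These two sets cover the domain, and the definitions agree on their intersection. So $\theta_t$ is a homotopy, and $\theta_0=\theta$.

Since $\lambda_1(0)=0$, the map $\theta_1$ sends $C_I\wedge\mathbb S\wedge N_+$ into $C_I\wedge\mathbb S\wedge S(A)$ for every face $I$. Precompose a suspension of $\theta_1$ with a collapse map representing $[N]$. We obtain a self-map of an iterated suspension of $C$ that preserves the suspension of each $C_I$.

On the suspension of $C_\emptyset$, this self-map has degree $\pm\deg f=\pm1$. On the other $C_I$ it is a homology isomorphism because they are contractible. Mayer–Vietoris, by induction over the subcomplexes of $\Delta$, shows that it is a homology isomorphism on the union. Hence $\nu^\flat\mu^\sharp$ is an equivalence. ∎

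## 4. Proof of Theorem A

Replace $X$ by a homotopy equivalent finite simplicial complex, and let $\Delta$ be its barycentric subdivision. Then $\Delta$ is *flag*: a set of vertices is a face if all its pairs are edges. Let $V$ be its vertex set.

**The bundles.** Let $\Omega=V\times\{1,\dots,k\}$. Say that $(v,i)$ and $(w,j)$ *conflict* if $\{v,w\}\notin\Delta$. Two copies of the same vertex do not conflict.

Let $A$ consist of the unordered conflicting pairs, together with two extra elements for each $\alpha\in\Omega$. Let $J_\alpha\subset A$ consist of the pairs containing $\alpha$ and the two extra elements of $\alpha$. The $J_\alpha$ cover $A$. For $\alpha\ne\beta$, the sets $J_\alpha$ and $J_\beta$ meet exactly when $\alpha$ and $\beta$ conflict.

Order each $J_\alpha$, and let $P_\alpha\to B(J_\alpha)$ be a copy of $P_m\to(S^2)^m$ with $m=|J_\alpha|$. Put
$$A_v=\bigsqcup_{i=1}^kJ_{(v,i)},\qquad P^v=\prod_{i=1}^kP_{(v,i)}.$$
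If $\{v,w\}$ is an edge, then $A_v\cap A_w=\emptyset$. Let $M$ be the fibre product of §3. Hypothesis (a) of Proposition 4 is Lemma 2.

**The manifold $N$.** Choose pairwise disjoint nonempty open sets $O_v\subset S^2$. For $\alpha=(v,i)$, Lemma 3 gives data $(N_\alpha,Z_\alpha,g_\alpha,h_\alpha)$ with
$$h_\alpha(Z_\alpha)\subset O_v^{J_\alpha}.\tag{3}$$
Let $\delta:B(A)\to\prod_\alpha B(J_\alpha)$ be the diagonal embedding. Compose each coordinate of each $h_\alpha$ with a small generic rotation. This preserves (3) and the conclusions of Lemma 3, and makes $h=\prod_\alpha h_\alpha$ transverse to $\delta$.

Put $N=h^{-1}(\delta B(A))$, with the induced map $f:N\to B(A)$. The normal bundle of $N$ in $\prod N_\alpha$ is pulled back from that of $\delta$, which is stably trivial. So $N$ is stably parallelizable. With the preimage orientation, $\deg f=\deg h=1$.

Let $Z^v$ be the set of $(n_\alpha)\in N$ such that $n_{(v,i)}\in Z_{(v,i)}$ for some $i$. Lemma 3 supplies the lifts $\sigma_v$, so (b) holds.

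Suppose that $\{v,w\}\notin\Delta$ and $n\in Z^v\cap Z^w$. Choose $i,j$ with $n_{(v,i)}\in Z_{(v,i)}$ and $n_{(w,j)}\in Z_{(w,j)}$, and take $a\in J_{(v,i)}\cap J_{(w,j)}$. By (3), $f(n)_a\in O_v\cap O_w$, which is empty. This contradiction proves (c), because $\Delta$ is flag.

**Homogeneity.** By construction, $M$ is a principal $SU(6)^{n_2}$-bundle over the product
$$(S^2)^{n_1}=SU(2)^{n_1}/T,\qquad T=U(1)^{n_1},$$
of all the main and auxiliary spheres. Each defining vector bundle is a sum of homogeneous line bundles with trivial product. So $M$ is the bundle associated with a homomorphism $\rho:T\to SU(6)^{n_2}$. That is,
$$M\cong\big(SU(2)^{n_1}\times SU(6)^{n_2}\big)/T,$$
where $T$ is embedded as the graph of $\rho$.

**Conclusion.** The torus acts trivially on its Lie algebra $\mathfrak t$, so $TM\oplus\underline{\mathfrak t}\cong G\times_T\mathfrak g$ is trivial. Atiyah duality gives $D(M_+)\simeq\Sigma^{-\dim M}\Sigma^\infty M_+$.

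By Proposition 4, $\Sigma^\infty\Sigma^dX$ is a retract of $\Sigma^\infty M_+\simeq\Sigma^\infty M\vee S^0$, where $d=\dim M-2|A|+1>0$. The part of its identity map that factors through $S^0$ is zero in homology. So the part that factors through $\Sigma^\infty M$ is an equivalence, and $\Sigma^\infty\Sigma^dX$ is a summand of $\Sigma^\infty M$.

Finally, $n_1$ and $n_2$ are at most $3\sum_\alpha|J_\alpha|\le3k|V|(k|V|+2)$, and $|V|$ is the number of simplices of $X$. This gives the dimension bound. ∎

## 5. The Hodgkin spectral sequence

Sections 5 and 6 use the space $C$ of §3, but not Theorem A or the nilpotence theorem.

### 5.1. Koszul modules

For a compact Lie group $H$, let $\mathbf K_H$ be the fixed-point $E_\infty$-ring spectrum of $H$-equivariant K-theory. Thus $\pi_*\mathbf K_H=R(H)[\beta^{\pm1}]$ with $|\beta|=2$.

We work with increasingly filtered $\mathbf K_H$-modules and their usual tensor product. The unit $\mathbf 1$ is $\mathbf K_H$ placed in filtration 0. Write $\mathcal F(1)_j=\mathcal F_{j-1}$, and let $\iota:\mathcal F(1)\to\mathcal F$ be the structure map. For elements of $R(H)$, put
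$$\operatorname{Kos}(f_1)=\operatorname{cofib}(f_1\iota:\mathbf 1(1)\to\mathbf 1),\qquad\operatorname{Kos}(f_1,\dots,f_n)=\bigotimes_i\operatorname{Kos}(f_i).$$
For a list $f$, let $E(f)$ be the spectral sequence of $\operatorname{Kos}(f)$. Its $E^1$-page is the algebraic Koszul complex of $f$, tensored with $\mathbb Z[\beta^{\pm1}]$.

Let $G=\prod_iSU(n_i)$, and let the torus $T\subset G$ be given by representations $\rho_i$. Then, from $E^2$ on,
$$\text{(1) is }E(f)\text{ for the list }f=\Big(\lambda^j\rho_i-\tbinom{n_i}{j}\Big)_{i,\ 0<j<n_i}.\tag{4}$$

We recall why. For connected $G$ with torsion-free fundamental group, taking fixed points is a symmetric monoidal equivalence from $KU_G$-modules to $\mathbf K_G$-modules [MNN]. Hodgkin's geometric resolutions become projective resolutions of module spectra. So (1) is the Künneth spectral sequence of $\mathbf K_T\otimes_{\mathbf K_G}KU$. From $E^2$ on, it can be computed from any projective resolution of either factor [EKMM, IV.4–5]. The ring $R(G)$ is polynomial on the reduced exterior powers, so their Koszul module resolves $KU$. Extending scalars to $\mathbf K_T$ gives (4).

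From now on we work over $\mathbf K_T$ for a torus $T$.

**Lemma 5.** *If $g-g'$ lies in the ideal $(f)$, then $\operatorname{Kos}(f,g)\simeq\operatorname{Kos}(f,g')$. In particular, if $g\in(f)$, then*
$$\operatorname{Kos}(f,g)\simeq\operatorname{Kos}(f)\oplus\Sigma\operatorname{Kos}(f)(1).$$
*For $y\in R(T)$ and $r\ge2$, whether $y\,d^r$ is nonzero in $E(f)$ depends only on the ideal $(f)$.*

*Proof.* We claim that $f_i\iota:\operatorname{Kos}(f_i)(1)\to\operatorname{Kos}(f_i)$ is null. We may assume $f_i\ne0$. The restriction of this map to $\mathbf 1(1)$ is the class of $f_i$ in $\pi_0(\mathbf K_T/f_i)$, which is zero. So the map factors through $\Sigma\mathbf 1(2)$. Maps $\Sigma\mathbf 1(2)\to\operatorname{Kos}(f_i)$ are classified by $\pi_1(\mathbf K_T/f_i)$. This group vanishes because $R(T)$ is a domain, proving the claim.

It follows that $(g-g')\iota$ is null on $\operatorname{Kos}(f)$. Since $\operatorname{Kos}(f,g)$ is the cofibre of $g\iota$ on $\operatorname{Kos}(f)$, the first two assertions follow.

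If lists $f$ and $f'$ generate the same ideal, then $\operatorname{Kos}(f,f')$ is a nonempty sum of shifts of $\operatorname{Kos}(f)$. It is also such a sum for $\operatorname{Kos}(f')$. This gives the last assertion. ∎

### 5.2. Monomials

Let $\Delta$ be a flag complex on $V$. Now let $A$ consist of the non-edges of $\Delta$, together with two extra elements for each vertex. Let $A_v$ consist of the non-edges containing $v$ and the two extra elements of $v$. A set $I\subset V$ is a face exactly when the $A_v$ with $v\in I$ are pairwise disjoint.

Let $T=U(1)^A$, with standard characters $L_a$. Put
$$t_a=L_a-1,\qquad m_v=\prod_{a\in A_v}t_a.$$

**Proposition 6.** *For each $Q\ge1$ there is a finite complex $W$, with $C\simeq\Sigma\Delta$ as a wedge summand, such that from $E^2$ on*
$$E\big((t_a^{2Q})_{a\in A},(m_v^Q)_{v\in V}\big)$$
*is the reduced $KU$-homology AHSS of $W$. Adjoining a prime $p$ to the list gives the AHSS of $W$ with coefficients in $KU/p$.*

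*Proof.* The ring $\mathbf K_T$ is the tensor product over $KU$ of copies of $\mathbf K_{U(1)}$. Put $\bar R_a=\mathbf K_{U(1)}/t_a^{2Q}$ and $\bar R=\bigotimes_a\bar R_a$. Each $\bar R_a$ is a free $KU$-module on $1,t_a,\dots,t_a^{2Q-1}$.

The $t_a^{2Q}$ form a regular sequence. So replacing their Koszul module by $\bar R$, placed in filtration 0, induces an isomorphism from $E^2$ on.

The resulting filtered module is the total cofibre of a cube indexed by the subsets $I\subset V$, filtered by $|I|$. Every vertex of the cube is $\bar R$. The edge from $I$ to $I\setminus\{v\}$ is multiplication by $m_v^Q$.

This cube is the pointwise tensor product over $KU$ of cubes $\mathcal X_a$ with vertices $\bar R_a$. The edge of $\mathcal X_a$ in direction $v$ is $t_a^Q$ if $a\in A_v$, and $\mathcal X_a$ is constant in the other directions. Each $a$ lies in at most two of the $A_v$, so $\mathcal X_a$ is pulled back from a square.

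For finite free $KU$-modules $P,P'$ on generators of degree zero,
$$\pi_0\operatorname{Map}(P,P')=\operatorname{Hom}(\pi_0P,\pi_0P'),\qquad\pi_1\operatorname{Map}(P,P')=0.$$
Hence a square of such modules is determined up to equivalence by its effect on $\pi_0$. So $\mathcal X_a$ is $KU$ smashed with a strict cube of pointed sets. Its vertices are $\{0,1,t_a,\dots,t_a^{2Q-1}\}$, with base point $0$, and its edges are the same multiplications.

The whole cube is therefore $KU\wedge\Theta$, where $\Theta$ is the smash product of these strict cubes. Each vertex of $\Theta$ is the pointed set of monomials of $\mathbb Z[t_a]/(t_a^{2Q})$.

Let $W$ be the total homotopy cofibre of $\Theta$. It has one $|I|$-cell for each pair $(I,\mu)$ with $\mu$ a nonzero monomial. Our filtration is its skeletal filtration, so the spectral sequence is its AHSS.

The complex $W$ splits as a wedge according to the total monomial $\mu\prod_{v\in I}m_v^Q$, computed in the polynomial ring. Consider the summand with total monomial $\prod_at_a^Q$. It has exactly one cell for each $I$ whose sets $A_v$ are pairwise disjoint, that is, for each $I\in\Delta$. This cell is the cube $[0,1]^I$. Its face $\xi_v=0$ is attached to the cell of $I\setminus\{v\}$, and its faces $\xi_v=1$ are collapsed. So this summand is $C$.

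For the last assertion, use the regular sequence $p,(t_a^{2Q})$ and the module $\bar R\otimes_{KU}KU/p$. ∎

### 5.3. Proof of Theorem B

Choose a flag complex $\Delta\simeq X$. Let $J\subset R(T)$ be the ideal generated by all $t_a^2$ and all $m_v$.

The ideal $(t_a)$ is the kernel of restriction to a subtorus, so it is closed under the operations $\lambda^j$ for $j\ge1$. The universal formulas for $\lambda^j(x+y)$ and $\lambda^j(xy)$ show that sums and products of such ideals have the same property. Thus $J$ is closed under these operations.

The element $m_v$ is an integer combination of the characters $L^S=\prod_{a\in S}L_a$ with $S\subset A_v$. Modulo the $t_a^2$ we have
$$\prod_{a\in S}(L_a+L_a^{-1})\equiv2^{|S|}.$$
So $-L^S$ is congruent to a representation minus an integer. Hence there is a representation $\rho_v$, of some dimension $n_v$, with
$$\rho_v-n_v\equiv m_v\pmod{(t_a^2:a\in A)}.$$
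Since $|A_v|\ge2$, the element $\rho_v-n_v$ lies in the square of the augmentation ideal. Therefore $\det\rho_v$ is trivial. Since $\rho_v-n_v\in J$, we also have $\lambda^j\rho_v-\binom{n_v}{j}\in J$ for all $j$.

Embed $T$ in
$$G=SU(2)^A\times\prod_vSU(n_v)$$
by the representations $L_a\oplus L_a^{-1}$ and $\rho_v$. The list in (4) consists of the elements $L_a^{-1}t_a^2$, the elements $\rho_v-n_v$, and further elements of $J$.

Unit factors do not affect Koszul modules. By Lemma 5, the Koszul module of this list is a finite sum of shifts $\Sigma^j\mathcal F(j)$ of $\mathcal F=\operatorname{Kos}((t_a^2),(m_v))$, including an unshifted copy. By Proposition 6 with $Q=1$, the spectral sequence (1) is the AHSS of a wedge of $W$ and finitely many of its suspensions. This wedge has $\Sigma X$ as a summand. ∎

## 6. Proof of Theorem C

Write $r=2j+1$.

**Step 1: a mod 2 differential of length $r$.** Let $C\eta=\Sigma^{-2}\mathbb{CP}^2$. Since $2\eta=0$, there is a stable map $\gamma:S^2\to C\eta$ of degree two on the top cell.

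The group $KU_0(C\eta)$ has a basis $b_0,b_1$ with Chern characters $h_0$ and $h_2+\frac12h_0$, where $h_0,h_2$ are the homology classes of the cells. So the Hurewicz image of $\gamma$ is $2b_1-b_0$. Modulo 2 this is the bottom class.

Put
$$X=(C\eta)^{\wedge j}\cup_{\gamma^{\wedge j}}e^{2j+1}.$$
This finite spectrum has a single odd cell. The attaching map of that cell represents the bottom class in $KU/2$-homology. Hence $d^{r}\ne0$ in the $KU/2$-homology AHSS of $X$.

Suspend $X$ to a finite complex, choose a flag complex $\Delta$ of that homotopy type, and keep the notation of §5.

**Step 2: a single representation.** Let $\rho_1,\dots,\rho_b$ list the representations $\rho_v$ and $L_a\oplus L_a^{-1}$, followed by the faithful representation $\rho_b=\bigoplus_a(L_a\oplus L_a^{-1})$.

For a torus representation $\rho$ with weights $\chi$, put
$$\Gamma_\rho(z)=\prod_\chi\big(1+(\chi-1)z\big).$$
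Its nonconstant coefficients generate the same ideal $I_\rho$ as the elements $\lambda^i\rho-\binom{\dim\rho}{i}$, because the two lists are related by a unitriangular integer matrix. By §5.3, $\sum_iI_{\rho_i}=J$.

Choose a power $q$ of 2 greater than 4 and greater than every $\dim\rho_i$. Put $Q=q^b$. Let $T'=U(1)\times T$, and let $L_0$ be the standard character of the new factor. Put
$$t_0=L_0-1,\qquad y=L_0+L_0^{-1}-2=L_0^{-1}t_0^2.$$
Define
$$\rho=(L_0\oplus L_0^{-1})^{\oplus2}\ \oplus\ \bigoplus_{i=1}^b\big(\psi^{Q/q^i}\rho_i\big)^{\oplus q^i},$$
where $\psi^e$ raises every weight to the power $e$. This representation is faithful and has trivial determinant, so it embeds $T'$ in $SU(n)$ with $n=\dim\rho$. Let $f$ be the corresponding list in (4). It generates $I_\rho$.

Let $\Gamma_{\rho_i}^{[Q]}$ be obtained from $\Gamma_{\rho_i}$ by raising each coefficient to the power $Q$. Modulo 2,
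$$\Gamma_\rho(z)\equiv(1+y^2z^2+y^2z^4)\prod_{i=1}^b\Gamma_{\rho_i}^{[Q]}(z^{q^i}).$$
The first factor and all the $\Gamma_{\rho_i}$ have degree less than $q$. By uniqueness of base-$q$ expansions, the coefficients on the right are precisely the products of one coefficient from each factor. Therefore
$$(f,2)=\big(2,\ t_0^4,\ (t_a^{2Q})_a,\ (m_v^Q)_v\big).\tag{5}$$

By Proposition 6, the spectral sequence of the list on the right is $\mathbb Z[t_0]/(t_0^4)$ tensored with the $KU/2$-homology AHSS of $W$. The latter has $d^r\ne0$ by Step 1. The element $y$ acts on the first factor and is nonzero in $\mathbb F_2[t_0]/(t_0^4)$. So $y\,d^r\ne0$ in this spectral sequence. By (5) and Lemma 5,
$$y\,d^r\neq0\quad\text{in }E(f,2).\tag{6}$$

**Step 3: an integral differential.** Since $4$ divides $q$, we have $\rho-n=2y'$ with $y'\equiv y\pmod2$. There are filtered maps
$$\operatorname{Kos}(2)\to\operatorname{Kos}(2y')\to\operatorname{Kos}(2).$$
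The first is $y'$ on the bottom cell and 1 on the top cell. The second is 1 on the bottom cell and $y'$ on the top cell. Their composite induces multiplication by $y'$ on $E^1$.

Tensor these maps with $\operatorname{Kos}(f)$. Since 2 annihilates the $E^2$-page of $E(f,2)$, multiplication by $y$ on $E(f,2)$ factors through $E(f,2y')$ from $E^2$ on. By (6), $d^r\ne0$ in $E(f,2y')$.

But $2y'\in(f)$. By Lemma 5, $E(f,2y')$ is a sum of two shifted copies of $E(f)$. So $d^r\neq0$ in $E(f)$, which is the Hodgkin spectral sequence of $SU(n)/T'$.

**Step 4: the groups differ.** For a finitely generated abelian group $P$, put $o(P)=|P/2P|\cdot|P[2]|$. Counted over one Bott period, the $E^2$-page of $E(f,2)$ has order $o(\operatorname{Tor}_*)$, and its abutment has order $o(K^*(SU(n)/T'))$. Here $\operatorname{Tor}_*$ is finitely generated because $R(T')$ is a finite $R(SU(n))$-module. By (6), the second order is strictly smaller than the first. So the two groups are not isomorphic. ∎

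## 7. A second disproof of collapse

This argument does not use §§5–6. It uses only Theorem A and the fact that (1) is a convergent multiplicative spectral sequence.

Write $\operatorname{t}(P)$ for the order of the torsion subgroup of a finitely generated abelian group $P$. In a bounded spectral sequence of such groups whose differentials vanish rationally, $\operatorname{t}$ of the abutment is at most $\operatorname{t}$ of the second page. The inequality is strict if some differential is nonzero.

Apply Theorem A to $X=\mathbb{RP}^2\times\mathbb{RP}^4$. Its K-cohomology AHSS has $d_3=Sq^3_{\mathbb Z}\ne0$ on $H^3$. The resulting space $M=G/T$ inherits this differential, so
$$\operatorname{t}(K^*M)<\operatorname{t}(H^*M).$$

Let $B=(S^2)^{n_1}$ be the base of $M$. The Chern character identifies the rings $K(B)$ and $H^*(B;\mathbb Z)$. For each defining bundle $E=E(x,y,s,u)$ we have
$$\lambda_z(E)=(1+z)^6-(xy-su)\,z(1+z)^4-xysu\,z^2(1+z)^2,$$
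$$c(E)=1+(xy-su)-xysu.$$
So the five reduced exterior powers and the five classes $c_2,\dots,c_6$ span the same lattice. The two lists thus differ by an element of $GL_5(\mathbb Z)$.

It follows that $\mathcal T_*=\operatorname{Tor}^{R(G)}_*(R(T),\mathbb Z)$ and $\operatorname{Tor}^{H^*BG}_*(H^*BT,\mathbb Z)$ are the homology of isomorphic Koszul complexes over $K(B)$. The Eilenberg–Moore spectral sequence starts from the second of these groups and degenerates rationally by Cartan's theorem. Hence
$$\operatorname{t}(K^*M)<\operatorname{t}(H^*M)\le\operatorname{t}(\mathcal T_*).\tag{7}$$

Let $n=5n_2$ be the length of the Koszul complex. Taking the coefficient of the top class of $B$ makes it a self-dual complex of finitely generated free abelian groups. So the pairings $\mathcal T_i\times\mathcal T_{n-i}\to\mathcal T_n\to\mathbb Z$ are perfect modulo torsion.

Suppose that (1) collapses. Then $K^*M$ has a multiplicative filtration $F_0\subset\dots\subset F_n$ with $F_i/F_{i-1}=\mathcal T_i$ and $F_{-1}=0$. Let $\varepsilon:K^*M\to\mathcal T_n\to\mathbb Z$ be the resulting functional.

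Let $x\in F_i$ have a nonzero multiple in $F_j$, where $0\le j<i$. Then $\varepsilon(x\,\cdot)$ vanishes on $F_{n-j-1}$, so it defines a functional on $\mathcal T_{n-j}$. By perfectness, this functional is represented by some $x'\in F_j$. Then $x-x'$ has a nonzero multiple in $F_{j-1}$.

Iterating, every torsion class in $\mathcal T_i$ lifts to a torsion class in $F_i$. Thus $\operatorname{t}(K^*M)=\operatorname{t}(\mathcal T_*)$, contradicting (7). So (1) does not collapse for this $G/T$. ∎

## References

- [BBCG] A. Bahri, M. Bendersky, F. R. Cohen, S. Gitler, *The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces*, Adv. Math. 225 (2010).
- [BM] F. Bosio, L. Meersseman, *Real quadrics in $\mathbb C^n$, complex manifolds and convex polytopes*, Acta Math. 197 (2006).
- [C1] J. D. Carlson, *K-theory and formality*, arXiv:1810.09685.
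- [C2] J. D. Carlson, *The cohomology of homogeneous spaces in historical context*, arXiv:2312.02014.
- [DHS] E. Devinatz, M. Hopkins, J. Smith, *Nilpotence and stable homotopy theory I*, Ann. of Math. 128 (1988).
- [EKMM] A. Elmendorf, I. Kriz, M. Mandell, J. P. May, *Rings, Modules, and Algebras in Stable Homotopy Theory*, AMS, 1997.
- [F] M. Franz, *The cohomology rings of homogeneous spaces*, J. Topol. 14 (2021); arXiv:1907.04777.
- [Hoc] M. Hochster, *Cohen–Macaulay rings, combinatorics, and simplicial complexes*, in Ring Theory II, Dekker, 1977.
- [Hod] L. Hodgkin, *The equivariant Künneth theorem in K-theory*, Lecture Notes in Math. 496, Springer, 1975.
- [JRT] J. Jones, D. Rumynin, A. R. Thomas, *The classical topological invariants of homogeneous spaces*, arXiv:2310.14365.
- [McL] J. McLeod, *The Künneth formula in equivariant K-theory*, Lecture Notes in Math. 741, Springer, 1979.
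- [Min] H. Minami, *K-groups of symmetric spaces I*, Osaka J. Math. 12 (1975), 623–634; *II*, ibid. 13 (1976). Theorem numbers refer to part I.
- [Mit] S. Mitchell, *Finite complexes with $A(n)$-free cohomology*, Topology 24 (1985).
- [MNN] A. Mathew, N. Naumann, J. Noel, *Nilpotence and descent in equivariant stable homotopy theory*, Adv. Math. 305 (2017); arXiv:1507.06869.
- [P] H. Pittie, *Homogeneous vector bundles on homogeneous spaces*, Topology 11 (1972).
- [S] V. Snaith, *On the K-theory of homogeneous spaces and conjugate bundles of Lie groups*, Proc. London Math. Soc. 22 (1971).
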